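# Ageing exponents of the Kardar–Parisi–Zhang equation in 2+1 and higher dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two-sided bounds are proved for the auto-correlation and auto-response functions of the Kardar–Parisi–Zhang equation with flat initial condition, in any dimension $d$ and at any coupling. At fixed waiting time both functions are comparable to the inverse correlation volume, with no scaling assumption. In the ageing regime we assume only that the associated directed polymer is self-affine, with a dynamical exponent $z<2$. The ageing exponents are then $\lambda_C=\lambda_R=d$, $a=d/z-1$ and $b=2-4/z$, which proves the Kallabis–Krug conjecture under this one hypothesis. In 2+1 dimensions, $\lambda_C=\lambda_R=2$ and $a$ equals the growth exponent $\beta$.

## I. Introduction

A system ages when its relaxation depends on how long ago it was prepared [1]. For an interface $h(t,x)$, $x\in\mathbb R^d$, this is seen in the auto-correlation and in the response to a source $j$,

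$$
C(t,s)=\mathrm{Cov}\big(h(t,0),h(s,0)\big),\qquad R(t,s)=\frac{\delta\, \mathbb E h(t,0)}{\delta j(s,0)}\Big|_{j=0}.
$$

With $y=t/s$, the usual scaling ansatz is

$$
C=s^{-b}f_C(y),\qquad R=s^{-1-a}f_R(y),\qquad f_{C,R}(y)\sim y^{-\lambda_{C,R}/z}\quad(y\to\infty).\tag{1}
$$

Simulations measure the integrated response $\chi(t,s)=\int_0^sR(t,u)\,du$.

We study these functions for the Kardar–Parisi–Zhang (KPZ) equation [2] started from a flat substrate,

$$
\partial_th=\tfrac12\nabla^2h+\tfrac12(\nabla h)^2+\eta,\qquad h(0,x)=0 .\tag{2}
$$

Any positive surface tension and nonzero nonlinearity can be scaled to this form.

Kallabis and Krug conjectured $\lambda_C=d$ from a geometric picture of overlapping domains [3]. An equivalent relation came from Krech's perturbative renormalization group analysis [4]. For $d=1$ the exponents were obtained by Henkel, Noh and Pleimling [5], and the decay of $C$ was analysed by Ferrari and Spohn [6]. Basu, Ganguly and Zhang proved that decay for exponential last passage percolation, up to a sub-polynomial factor in $y$ [7]. Their proof rests on exact solvability.

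For $d=2$, Ódor, Kelling and Gemming simulated a driven dimer lattice gas [8]. They reported $a=0.30(1)$, $\lambda_C=1.97(3)$ and $\lambda_R=2.04(3)$, and concluded that $\lambda_R\neq\lambda_C$. Related models gave a similar auto-correlation [9]. Larger simulations later gave $a=0.24(2)$, $\lambda_R=2.00(6)$ and $\lambda_C=1.98(5)$ [10,11]. More recently Henkel obtained $\lambda_C=\lambda_R$ from postulated dynamical symmetries [12]. We know of no proof of the values of these exponents at strong coupling for $d\ge2$.

Here we show that $z$ determines all four exponents, in every dimension. The main step is a pair of matching bounds on $C(t,s)$ that are uniform in the waiting time. No exact solution or perturbative expansion is used.

## II. Directed polymer estimates

### A. Representation and scaling hypothesis

The noise is white in time and has a spatial cut-off:

$$
\eta(u,x)=\int k(x-x')\,\omega(u,x')\,dx'.
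$$

Here $\omega$ is space-time white noise, and $k\ge0$ is smooth, radial, nonzero and supported in $|x|\le1/2$. Its amplitude is arbitrary. We put $\kappa=k*k$ and write $\|\cdot\|_p$ for the $L^p$ norm over the noise.

Let $P_{t,x}$ be the law of Brownian motion run backwards in time from $X_t=x$. The Feynman–Kac formula gives

$$
e^{h(t,x)}=\int P_{t,x}(dX)\,e^{H(X)},\qquad H(X)=\int_0^t\eta(u,X_u)\,du .
$$

The polymer measure is $Q_{t,x}=e^{H-h(t,x)}P_{t,x}$. We abbreviate $Q_t=Q_{t,0}$ and $\bar Q_t=\mathbb E Q_t$.

A source adds $\int j(u,X_u)\,du$ to $H$. The space-dependent response $R(t,u;x)$ is therefore the density of $X_u$ under $\bar Q_t$, and $R(t,s)=R(t,s;0)$. Define

$$
\sigma_t(u,v)^2=\bar Q_t\big[|X_u-X_v|^2\big],\qquad \sigma_t(u)=\sigma_t(u,t),\qquad \xi(t)=\sigma_t(0).
$$

The correlation length $\xi(t)$ is the width of the response to the initial condition.

Fix $1/2<\zeta\le3/4$ and set

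$$
z=1/\zeta,\qquad\beta=2\zeta-1,\qquad\alpha=\beta z,\qquad \ell(\tau)=\max(\tau^{1/2},\tau^\zeta).
$$

This range contains the accepted values $\zeta=2/3$ for $d=1$ and $\zeta\simeq0.62$ for $d=2$. Let $K=K(t)$ be the smallest number $\ge1$ such that

$$
\sigma_{t'}(u,v)\le K\ell(v-u),\qquad \sigma_{t'}(u)\ge \ell(t'-u)/K\qquad\text{for all }0\le u<v\le t'\le t .\tag{3}
$$

We take the existence of the dynamical exponent to mean the following.

**Hypothesis (S).** $K(t)$ is bounded as $t\to\infty$.

This is the usual self-affinity of the polymer, and it makes no statement about heights. We keep $K$ explicit in all estimates, and use (S) only to read off exponents.

The constants in $\lesssim$ and $\asymp$ depend only on $d,k,\zeta$. A subscript $s$ allows dependence on $s$ as well. The letters $c$ and $A$ denote small and large constants of the same kind, which may change from line to line.

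### B. Gaussian structure and Galilean shifts

Let $D$ be the derivative with respect to $\omega$. Then $Dh(t,x)=Q_{t,x}[k(X_u-\cdot)]\ge0$, and $D^2h$ is a covariance under $Q_{t,x}$. So $h$ is increasing and convex in $\omega$. As a function of the noise in a time slab of duration $T$, it is Lipschitz with constant $\sqrt{\kappa(0)T}$.

Let $\omega'$ be an independent copy of $\omega$, and put $\omega_\theta=\theta\omega+\sqrt{1-\theta^2}\,\omega'$. Gaussian interpolation gives

$$
\mathrm{Cov}(F,G)=\int_0^1\Psi(\theta)\,d\theta,\qquad \Psi(\theta)=\mathbb E\big(DF(\omega),DG(\omega_\theta)\big).\tag{4}
$$

In particular, increasing functionals are positively correlated (the FKG property [13]).

For convex $F$ and $G$ we have $\Psi'=\mathbb E\,\mathrm{tr}[D^2F(\omega)D^2G(\omega_\theta)]\ge0$. Hence $\mathrm{Cov}(F,G)\ge\Psi(0)$, which is Hu's inequality [14]. For two heights it reads

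$$
C(t,s)\ge\int_0^sdu\iint R(t,u;x)\,\kappa(x-x')\,R(s,u;x')\,dx\,dx'.\tag{5}
$$

From now on we write

$$
\phi=h(s,\cdot),\qquad G=\phi(0),\qquad m=\mathbb EG .
$$

For any continuous $g$, the shifted noise $\omega^g(u,x')=\omega(u,x'+g(u))$ has the law of $\omega$. For $0<T\le s$, the *ramp* $(x,T)$ is the shift $g(u)=x\min\{(s-u)/T,1\}$. The Cameron–Martin formula gives

$$
\Delta:=G[\omega^g]-G[\omega]=\ln Q_s\big[e^{x\cdot X_{s-T}/T}\big]-\frac{|x|^2}{2T}.\tag{6}
$$

Since $\mathbb E\Delta=0$, Jensen's inequality and an expansion at $x=0$ give the familiar bound [15]

$$
\sigma_s(s-T)^2\ge dT.\tag{7}
$$

Jensen's inequality in (6) also bounds $\Delta$ from below. Applied to the pair $(\omega^g,-g)$, it bounds $\Delta$ from above. Together these give

$$
\|\Delta\|_p\le\frac{2|x|}{T}\,\bar Q_s\big[|X_{s-T}|^p\big]^{1/p}+\frac{|x|^2}{2T}.\tag{8}
$$

### C. Shape of the averaged polymer

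The next lemma converts widths into pointwise bounds. A one-dimensional relative is the log-concavity of Chernoff's density [16].

**Lemma 1.** *Under $\bar Q_t$, each increment $X_u-X_v$ with $u\ne v$ has a radial log-concave density.*

*Proof.* Take a grid $0=u_0<\dots<u_n=t$ containing $u$ and $v$. Replace $H$ by $\sum_{i<n}V_i(X_{u_i})$, where $V_i=\int_{u_i}^{u_{i+1}}\eta\,du$. The $V_i$ are independent stationary Gaussian fields.

For a path $\mathbf x=(x_i)$ with $x_n=0$, let $\mathcal E$ be the symmetric bilinear form with

$$
\mathcal E(\mathbf x,\mathbf x)=\sum_i\frac{|x_{i+1}-x_i|^2}{2(u_{i+1}-u_i)}.
$$

In the partition function, write the integration variable as $\mathbf x+\mathbf w$. Translate each $V_i$ by $x_i$, which preserves its law. The averaged density of the path at $\mathbf x$ becomes $\mathbb E\,e^{-\Phi(\mathbf x,V)}$, where

$$
\Phi=\ln\int d\mathbf w\,\exp\Big\{\sum_i[V_i(w_i)-V_i(0)]-\mathcal E(\mathbf w,\mathbf w)-2\mathcal E(\mathbf x,\mathbf w)\Big\}.
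$$

The exponent is affine in $(\mathbf x,V)$, so $\Phi$ is jointly convex by Hölder's inequality.

The Prékopa–Borell theorem states that integrating some variables of a log-concave function against a Lebesgue or Gaussian measure leaves a log-concave function [17]. Hence the averaged path law and its linear images are log-concave.

As the mesh tends to zero, the discretized weights converge to $e^H$ in $L^2$, so the averaged laws converge. Weak limits preserve log-concavity. The limit has a density because $\bar Q_t\ll P_{t,0}$, and it is radial by isotropy. ∎

A radial log-concave density $\varrho$ with second moment $\sigma^2$ has the following standard properties [18]:

$$
\varrho\lesssim\sigma^{-d},\qquad \varrho(x)\gtrsim\sigma^{-d}\ \text{ for }|x|\le c\sigma,\qquad \Big(\int|x|^p\varrho\Big)^{1/p}\lesssim p\,\sigma\quad(p\ge1).\tag{9}
$$

We draw two consequences.

First, split a time window $I$ of length $T\ge1$ dyadically. Level $j$ has $2^j$ increments, each with $L^p$ norm $\lesssim pKT^\zeta2^{-j/2}$. Taking their maximum costs a factor $2^{j/p}$, so the sum over levels converges for $p\ge4$. Markov's inequality then gives, for $t'\le t$,

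$$
\bar Q_{t'}\Big(\max_{u,v\in I}|X_u-X_v|>rKT^\zeta\Big)\lesssim e^{-cr}.\tag{10}
$$

Second, the convolution of the two responses in (5) is radial and log-concave. By (7) its second moment is at least 1 when $t\ge s+1$. Since $\kappa$ is positive near the origin, (9) yields

$$
C(t,s)\gtrsim\int_0^s\big[\sigma_t(u)^2+\sigma_s(u)^2\big]^{-d/2}du\qquad(t\ge s+1).\tag{11}
$$

## III. Ageing bounds

**Theorem 1 (fixed waiting time).** *For every $d$, every $k$ as above, every $s>0$ and all $t\ge s+1$,*

$$
C(t,s)\asymp_sR(t,s)\asymp_s\xi(t)^{-d}.
$$

**Theorem 2 (ageing regime).** *There is $A=A(d,k,\zeta)$ such that for all $1\le s\le t/2$, with $y=t/s$ and $K=K(t)$,*

$$
(K\ln2y)^{-A}\le\frac{C(t,s)}{s^{2\beta}\,y^{-d/z}}\le(K\ln2y)^{A}.\tag{12}
$$

*Moreover,*

$$
K^{-d}\lesssim\frac{R(t,s)}{s^{-d/z}\,y^{-d/z}}\lesssim K^d,\qquad K^{-d}\lesssim\frac{\chi(t,s)}{s^{1-d/z}\,y^{-d/z}}\lesssim K^d.\tag{13}
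$$

We treat the roughness first, then the auto-correlation, and finally the auto-response.

### A. Roughness

The use of shifts in the next two lemmas follows the zero-temperature arguments of Dembin, Elboim, Hadas and Peled [19]. In both lemmas $1\le s\le t$.

**Lemma 2.** *For $p\ge1$ and $\rho\ge1$,*

$$
\|G-m\|_p\lesssim p^2K^2s^\beta,\qquad\Big\|\sup_{|x|\le\rho}|\phi(x)-G|\Big\|_p\lesssim p^2K^2\rho^\alpha .
$$

*Proof. One slab.* Let $1\le T\le s/2$ and $S=[s-2T,s-T]$. Let $G'$ be $G$ with the noise in $S$ resampled.

For $r\ge1$ put $L=rKT^\zeta$, and let $\mathcal T$ be the set of paths with $|X_u|\le L$ on $S$. The restricted free energy is $G_{\mathcal T}=G+\ln Q_s(\mathcal T)$. By (10), it differs from $G$ by at most 1, except with probability $\lesssim e^{-cr}$.

Take a ramp $(x,T)$ with $|x|=4L$. Let $G_0$, $G_1$ and $G_2$ be $G_{\mathcal T}$ evaluated on $\omega$, on the resampled noise and on $\omega^g$, respectively. Inside $S$, the variables $G_0$ and $G_2$ depend on disjoint regions of space. Given the noise outside $S$, therefore, $G_2$ is independent of $G_0$. It is also conditionally independent of $G_1$, which has the same conditional law as $G_0$. So $G_0-G_2$ and $G_1-G_2$ have the same law.

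By (8) and (9) with $p=r$, we have $|\Delta|\lesssim r^2K^2T^\beta$ except with probability $e^{-r}$. The triangle inequality now gives

$$
\mathbb P\big(|G-G'|>Ar^2K^2T^\beta\big)\lesssim e^{-cr},
$$

and hence $\|G-G'\|_p\lesssim p^2K^2T^\beta$.

*Sum over slabs.* Let $\mathbb E_u$ denote expectation conditional on the noise before time $u$. For $0<T\le s$, telescope $G-\mathbb E_{s-T}G$ over the slabs $[s-2T_j,s-T_j]$ with $T_j=2^{-j}T\ge1$, $j\ge1$. Each term is a conditional expectation of the corresponding $G-G'$.

The remaining top slab has duration below 2. Gaussian concentration bounds its contribution by $A\sqrt{p\min(T,2)}$. Since $0<\beta\le1/2$, summation gives

$$
\|G-\mathbb E_{s-T}G\|_p\lesssim p^2K^2T^\beta.\tag{14}
$$

The choice $T=s$ proves the first claim.

*Increments.* The height $\phi(x)$ is $G$ evaluated on the noise translated by $x$. Apply the ramp $(-x,T)$ to that noise. The result $\tilde\omega$ has the law of $\omega$ and coincides with $\omega$ before time $s-T$.

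So (8) bounds $\phi(x)-G[\tilde\omega]$, while (14) bounds the distances of both $G[\tilde\omega]$ and $G$ from $\mathbb E_{s-T}G$. Take $T=|x|$ for $|x|\le1$, and $T=|x|^z$ for $1\le|x|\le s^\zeta$. For larger $|x|$ use the first claim. In all cases

$$
\|\phi(x)-\phi(0)\|_p\lesssim p^2K^2\max(|x|^\beta,|x|^\alpha).
$$

Now chain dyadically in the ball of radius $\rho$, using stationarity. Level $j$ contributes $\lesssim p^2K^2\rho^\alpha2^{-j(\beta-d/p)}$, which is summable for $p\ge2d/\beta$. Smaller $p$ follow by monotonicity of norms. ∎

The next lemma says that the upper tail of the height has no sharp edge. Put $\Theta(\gamma)=\mathbb E(G-\gamma)_+$.

**Lemma 3.** *Suppose $s^\beta\ge AK^2$. Then $\mathrm{Var}\,G\gtrsim K^{-4}s^{2\beta}$. Moreover, for $q\ge A$, $0\le\varepsilon\le cs^\beta/(qK^2)$ and every real $\gamma$,*

$$
\Theta(\gamma+\varepsilon)\ge c\,\Theta(\gamma)-AK^2s^\beta e^{-q^2/4}.
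$$

*Proof.* By (9) there are $c_1,c_2>0$ with $\bar Q_s(X_0\cdot e_1\ge c_1\xi(s))\ge2c_2$. With probability at least $c_2$, this set of paths has $Q_s$-measure at least $c_2$. On that event, (6) for the ramp $(c_1\xi(s)e_1,s)$ gives

$$
\Delta\ge\frac{c_1^2\xi(s)^2}{2s}+\ln c_2\gtrsim K^{-2}s^\beta.\tag{15}
$$

The variance bound follows from $\mathbb E\Delta^2\le4\,\mathrm{Var}\,G$.

Ehrhard's inequality [20] implies that a convex function of Gaussian variables has the law of $f(N)$, with $N$ standard normal and $f$ convex and nondecreasing. (See [21,22] for other uses of this convexity.) The property passes to $L^2$ limits. It therefore applies to $G$, by conditioning on finitely many Gaussian coordinates.

Fix $n_0\ge1$ with $2\mathbb P(|N|>n_0)<c_2$. With positive probability, (15) holds while both $G[\omega]$ and $G[\omega^g]$ lie in $[f(-n_0),f(n_0)]$. Thus $f(n_0)-f(-n_0)\gtrsim K^{-2}s^\beta$. By convexity, $f$ has slope $\gtrsim K^{-2}s^\beta$ on $[n_0,\infty)$.

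For $\gamma\le f(q)$, let $n\in[n_0,q]$ solve $f(n)=\max\{\gamma,f(n_0)\}$. The restriction on $\varepsilon$ gives $f(n+1/q)\ge\gamma+\varepsilon$. Hence

$$
\mathbb P(G>\gamma+\varepsilon)\ge\mathbb P(N>n+1/q)\gtrsim\mathbb P(N>n)\gtrsim\mathbb P(G>\gamma).
$$

Integrating over the level gives $\Theta(\gamma+\varepsilon)\ge c[\Theta(\gamma)-\Theta(f(q))]$ for all $\gamma$. Finally, $f(0)$ is a median of $G$, so Lemma 2 gives

$$
\Theta(f(q))\le\|G-f(0)\|_2\,\mathbb P(N>q)^{1/2}\lesssim K^2s^\beta e^{-q^2/4}.\qquad∎
$$

Under (S), Lemmas 2 and 3 show that the interface width is $\asymp s^\beta$ for large $s$. So $\beta=2/z-1$ is indeed the growth exponent.

### B. Auto-correlation at fixed waiting time

Let $\mu$ be the law of $X_s$ for the polymer from $(t,0)$ that feels only the noise after time $s$. It is independent of the noise before $s$, and $\mathbb E\mu$ has density $\varrho=R(t-s,0;\cdot)$. Put

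$$
F=\ln\int\mu(dx)\,e^{\phi(x)}.
$$

The difference $h(t,0)-F$ depends only on the noise after $s$. Hence

$$
C(t,s)=\mathrm{Cov}(F,G),\qquad Q_t(X_s\in dx)=e^{\phi(x)-F}\mu(dx).\tag{16}
$$

Given $X_s=x$, the earlier part of the path has law $Q_{s,x}$.

*Proof of Theorem 1.* Jensen's inequality gives $\|e^{\pm\phi(x)}\|_4\lesssim_s1$ and $e^{-F}\le\int\mu\,e^{-\phi}$. The Cauchy–Schwarz inequality then has two consequences. The first is $\bar Q_s\lesssim_sP_{s,0}$. The second is that, for any field $Y\ge0$ depending only on the noise before $s$,

$$
\mathbb E\,Q_t[Y(X_s)]\lesssim_s\int\varrho(x)\,\|Y(x)\|_2\,dx.\tag{17}
$$

Take $Y(x)=Q_{s,x}[|X_u-x|^2]$ in (17). This gives $\sigma_t(u,s)\lesssim_s1$ for $u\le s$. With (7) it follows that $\sigma_t(u)\asymp_s\xi(t)$ for all $u\le s$. Now (9) gives $R(t,s)\asymp_s\xi(t)^{-d}$, and (11) gives the lower bound on $C$.

Next take $Y(x)=|x|^2$. This gives $\sigma_t(s)\lesssim_s\xi(t-s)$, so $\varrho\lesssim_s\xi(t)^{-d}$ by (9).

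Finally, (4) gives $C(t,s)=\mathbb E\,Q_t[\Omega(X_s)]$, where

$$
\Omega(x)=\int_0^1d\theta\;\mathbb E_{\omega'}\,\big(Q_{s,x}^{\omega}\otimes Q^{\omega_\theta}_{s,0}\big)\Big[\int_0^s\kappa(X_u-X'_u)\,du\Big].
$$

Here $0\le\Omega\le\kappa(0)s$. The integrand vanishes unless one of the two paths travels a distance at least $(|x|-1)/2$. Since $\bar Q_s\lesssim_sP_{s,0}$, the norm $\|\Omega(x)\|_2$ has Gaussian decay in $x$. So (17) gives $C(t,s)\lesssim_s\sup\varrho\lesssim_s\xi(t)^{-d}$. ∎

### C. Upper bound in the ageing regime

In this subsection and the next, put

$$
q=MK\ln2y,
$$

where $M$ is a large constant. Then $K\le q$, $M\le q$ and $y\le e^{q/M}$. Any error of the form $q^Ay^Ae^{-cq}$ is thus uniformly small once $M$ is large enough. Since $K\ln2y\ge\ln4>1$, it suffices to prove (12) up to constants and powers of $q$.

The upper bound implements the picture of [3,6]: the two heights are correlated only if the long polymer passes close to the short one.

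*Moments of $F$.* Let

$$
Y=\sup_x\frac{|\phi(x)-m|}{1+|x|t^{-\zeta}}.
$$

Cover space by balls of radius $s^\zeta$, centred at points $x_j$ of a lattice with comparable spacing. For $p\ge d+1$ we have $\sum_j(1+|x_j|t^{-\zeta})^{-p}\lesssim y^{d\zeta}$. Lemma 2 therefore gives $\|Y\|_{4q}\lesssim y^{d\zeta/4q}q^4s^\beta\lesssim q^4s^\beta$.

By Jensen's inequality,

$$
\int\mu\,(\phi-m)\le F-m\le Q_t[\phi(X_s)-m]\le Y\,Q_t\big[1+|X_s|t^{-\zeta}\big].
$$

Use Lemma 2 and the independence of $\mu$ on the left, and (9) on the right. This gives

$$
\|F-m\|_{2q}\lesssim q^6s^\beta.\tag{18}
$$

*A comparison.* Suppose two noises give equal weights to all paths outside a set $\mathcal A$. Let $E$ be the first height minus the second, and $Q$ the first polymer measure. Then $E\le-\ln(1-Q(\mathcal A))$. Treating the cases $Q(\mathcal A)\le1/2$ and $Q(\mathcal A)>1/2$ separately gives

$$
E_+\le2Q(\mathcal A)\,(1+E_+).\tag{19}
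$$

*Localization of $G$.* Put $L=qKs^\zeta$, and consider the cylinder $[0,s]\times\{|x|\le L+1\}$. Let $\hat G$ be the expectation of $G$ given the noise in the cylinder. Let $G^\#$ be $G$ with the noise outside the cylinder resampled.

Apply (19) to the set of paths that leave $\{|x|\le L\}$. By (10), this set has $\bar Q_s$-measure $\lesssim e^{-cq}$. The symmetry of $G-G^\#$, the Cauchy–Schwarz inequality and Lemma 2 give

$$
\|G-\hat G\|_2\le\|G-G^\#\|_2\lesssim K^2s^\beta e^{-cq}.
$$

With (18), this gives $|\mathrm{Cov}(F,G-\hat G)|\lesssim s^{2\beta}y^{-d\zeta}$.

*Main term.* Let a circle denote resampling of the noise inside the cylinder. Exchanging the two copies of the noise gives

$$
\mathrm{Cov}(F,\hat G)=\tfrac12\mathbb E\big[(F-F^\circ)(\hat G-\hat G^\circ)\big]=\mathbb E\big[(F-F^\circ)_+(\hat G-\hat G^\circ)\big].
$$

Let $\mathcal A$ be the set of paths from $(t,0)$ that come within distance $L+2$ of the origin during $[0,s]$. Such a path either has $|X_s|\le2L+2$ or moves by more than $L$ during $[0,s]$. By (3), (9) and (10),

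$$
\bar Q_t(\mathcal A)\lesssim\big(L/\sigma_t(s)\big)^d+e^{-cq}\lesssim q^{3d}y^{-d\zeta}.
$$

Now apply (19) and Hölder's inequality, followed by (18) and Lemma 2:

$$
\mathrm{Cov}(F,\hat G)\le2\,\bar Q_t(\mathcal A)^{1-1/q}\,\big\|1+|F-F^\circ|\big\|_{2q}\,\|\hat G-\hat G^\circ\|_{2q}\lesssim q^{3d+10}s^{2\beta}y^{-d\zeta}.
$$

The last step uses $y^{d\zeta/q}\lesssim1$. This proves the upper bound in (12).

### D. Lower bound in the ageing regime

If $s^\beta<q^8$, then (11) and (3) give

$$
C(t,s)\gtrsim K^{-d}s\,t^{-d\zeta}\gtrsim q^{-A}s^{2\beta}y^{-d\zeta},
$$

as required. Assume from now on that $s^\beta\ge q^8$, so that Lemma 3 applies.

The difficulty is that the long polymer selects atypically high points of $\phi$, so typical-case estimates do not apply where it passes. As in [7] we use the FKG property. Here it serves to replace $G$ by an independent copy, whose tail is controlled by Lemma 3.

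*A small ball.* Let $B$ be the ball about the origin of radius $\rho=s^\zeta q^{-8/\alpha}\ge1$, and put

$$
O=\sup_B|\phi-G|,\qquad\delta=A_1q^4\rho^\alpha=A_1s^\beta q^{-4}.
$$

By Lemma 2 we can fix $A_1\ge1$, independently of $M$, so that $\|O\|_q\le\delta/e$. Then

$$
\mathbb P(O>\delta)\le e^{-q},\qquad\mathbb E(O-\delta)_+\le\delta e^{-q},\qquad\delta\ge q.\tag{20}
$$

For large $M$ we have $\rho\le c\sigma_t(s)$. So (9) and (3) give

$$
\pi:=\bar Q_t(X_s\in B)\gtrsim q^{-d-8d/\alpha}\,y^{-d\zeta}.\tag{21}
$$

In particular, $e^{-q}/\pi$ and $q^6e^{-q^2/4}/\pi$ can be made as small as we wish by increasing $M$.

Put $U=\ln\mu(B)$ and $\Gamma=U+G-F$. By (16),

$$
e^{\Gamma-O}\le Q_t(X_s\in B)\le e^{\Gamma+O}.
$$

The left inequality implies $\Gamma\le O$. The right inequality and (20) imply $\pi\le\mathbb P(\Gamma>-2\delta)+2e^{-q}$. The function $J(r)=\mathbb E(\Gamma-r)_+$ therefore satisfies

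$$
J(\delta)\le\delta e^{-q},\qquad J(-3\delta)\ge\delta\pi/2.\tag{22}
$$

*Decoupling.* Condition on $\mu$, which is independent of $G$. Hoeffding's identity [23] expresses the conditional covariance of $F$ and $G$ as

$$
\iint\Big[\mathbb P(G>\gamma)\,\mathbb P(F\le\gamma'\mid\mu)-\mathbb P(G>\gamma,\,F\le\gamma'\mid\mu)\Big]\,d\gamma\,d\gamma'.
$$

Both $F$ and $G$ are increasing in the noise before $s$, so the integrand is nonnegative. Substitute $\gamma'=U+\gamma-r$, integrate over $\gamma$, and average over $\mu$. The result is

$$
C(t,s)=\int_{-\infty}^{\infty}[I(r)-J(r)]\,dr,\qquad I(r):=\mathbb E\,\Theta(F-U+r)\ge J(r).\tag{23}
$$

*Conclusion.* For large $M$, the shift $\varepsilon=5\delta$ is admissible in Lemma 3. Also $K^2s^\beta\le q^6\delta$. Using Lemma 3, then $I\ge J$, and then (22), we obtain

$$
I(2\delta)\ge c\,I(-3\delta)-Aq^6\delta e^{-q^2/4}\ge c\,J(-3\delta)-Aq^6\delta e^{-q^2/4}\gtrsim\delta\pi .
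$$

Both $I$ and $J$ are nonincreasing. Keeping only $\delta\le r\le2\delta$ in (23) gives

$$
C(t,s)\ge\delta\,[I(2\delta)-J(\delta)]\gtrsim\delta^2\pi\gtrsim q^{-8-d-8d/\alpha}\,s^{2\beta}y^{-d\zeta}.
$$

This completes the proof of (12).

### E. Auto-response and the exponents

By Lemma 1 and (9), $R(t,u)\asymp\sigma_t(u)^{-d}$. For $u\le s\le t/2$, the bounds (3) give $t^\zeta/K\lesssim\sigma_t(u)\le Kt^\zeta$. Setting $u=s$, and integrating over $0\le u\le s$, proves the two parts of (13). Theorem 2 is proved. ∎

Under (S), the constants in Theorem 2 do not depend on $s$. The bounds thus survive the limit $s\to\infty$ at fixed $y$, in which the scaling functions of (1) are defined. For $y\ge2$ they force

$$
f_C(y)=y^{-d/z}(\ln2y)^{O(1)},\qquad f_R(y)\asymp y^{-d/z},
$$

and

$$
\boxed{\ \lambda_C=\lambda_R=d,\qquad a=\frac dz-1,\qquad b=-2\beta=2-\frac4z\ }\tag{24}
$$

For $d=1$ and $z=3/2$ this reproduces the values of [5] and the covariance exponent $4/3$ of [6,7]. For $d=2$ it gives $a=\beta$. Table I compares (24) with the published simulations.

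**Table I.** Ageing exponents in 2+1 dimensions. The last row inserts the estimate $\beta=0.2414(2)$ of [11].

| | $a$ | $b$ | $\lambda_R$ | $\lambda_C$ |
|---|---|---|---|---|
| Simulation [8] | 0.30(1) | −0.483(2) | 2.04(3) | 1.97(3) |
| Simulation [10,11] | 0.24(2) | $-2\beta$ | 2.00(6) | 1.98(5) |
| Eq. (24) | $\beta$ | $-2\beta$ | 2 | 2 |
| Eq. (24), evaluated | 0.2414(2) | −0.4828(4) | 2 | 2 |

## IV. Conclusions and discussion

At fixed waiting time, the auto-correlation and auto-response of the flat KPZ equation both decay as $\xi(t)^{-d}$, in every dimension and at every coupling. Given the existence of $z<2$ in the sense of (S), the same power governs the ageing regime and fixes all four exponents. Under the weaker assumption $K(t)=t^{o(1)}$, the power laws (12) and (13) still hold up to factors $t^{o(1)}$.

Two conclusions of [8] need revision, provided the lattice gas lies in the universality class of (2). First, $\lambda_C$ and $\lambda_R$ are equal. Second, $a=0.30(1)$ is incompatible with the measured $\beta$, whereas the later estimate of [10] agrees with $a=\beta$.

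The one-dimensional fluctuation-dissipation relation nevertheless fails in two dimensions. It requires $1+a=b+2/z$ [5], while (24) gives

$$
1+a-b-\frac2z=\frac{d-2+2\alpha}{z}.
$$

This vanishes for $d=1$, $\alpha=1/2$, and equals $2\beta>0$ for $d=2$. It accounts for the violation observed numerically in [10].

We have not proved (S), computed $z$, or established universality for the lattice gas. We expect that the logarithms in (12) are an artefact of the proof, but have not removed them. The slope auto-correlation, also measured in [8], would require control of second spatial derivatives of the covariance and is not treated here.
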